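\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}
\title[Inertia groups and the circle transfer]{Inertia groups of complex projective spaces and the circle transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Basu and Kasilingam asserts that the inertia group of $\CP^9$ is $\Z/2$ or $\Z/4$, that the inertia group of $\CP^{13}$ contains $\Z/2$, and that there is $p$-torsion in a family of higher dimensions. We show that the first assertion is false: the inertia group of $\CP^9$ is trivial. The proof uses the circle transfer and a count of orders, and needs no Toda brackets. We deduce the other two assertions from one lemma on attaching maps, and remove a congruence hypothesis from the last.
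\end{abstract}

\section{Introduction}

A topological manifold may carry several smooth structures. Milnor (\cite{Mil56}) discovered this for $S^7$, and Kervaire and Milnor (\cite{KM63}) went on to describe the finite group $\Theta_n$ of homotopy $n$-spheres in terms of the stable stem $\pi_n^s$. Connected sum with an element of $\Theta_n$ preserves the homeomorphism type of an $n$-manifold $M$. The elements which also preserve its oriented diffeomorphism type make up the inertia group $I(M)$.

For complex projective spaces, Kawakubo (\cite{Kaw68}) showed that $I(\CP^m)$ vanishes when $m\leq 8$. Farrell and Jones (\cite{FJ94}) found an exotic sphere which changes the smooth structure of $\CP^{4k+1}$, and Kasilingam (\cite{Kas15}) identified $I(\CP^m)$ with the concordance inertia group. Further spheres outside $I(\CP^m)$ have been found by Basu and Biswas (\cite{BB26}) and by Hou, Kong and Xu (\cite{HKX26}).

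In the opposite direction, the main theorem of Basu and Kasilingam (\cite[Theorem 3.11]{BK18}) makes three assertions. Put
$$n(t,p,r)=2(tp^3-t-p^2)+2r(p^2-p-1)-2.$$
\begin{itemize}
\item[(i)] $I(\CP^9)$ is $\Z/2$ or $\Z/4$.
\item[(ii)] $I(\CP^{13})\supseteq\Z/2$.
\item[(iii)] $I(\CP^{n(t,p,r)/2})\supseteq \Z/p$ if $p\geq7$ is prime, $2\leq t\leq p-1$, $0\leq r\leq p-2$, $p\nmid t+r$, and $(p-1)(t-r)+r\equiv3 \pmod 4$.
\end{itemize}

The aim of this paper is a short proof of this theorem, as far as it is true. \emph{It cannot be proved as stated, because {\rm (i)} is false: we show that $I(\CP^9)=0$.} We prove (ii) in full, and (iii) without the congruence modulo $4$ (cf. Theorem \ref{main}).

In \cite{BK18} the case of $\CP^9$ is treated one cell at a time, with three-fold and four-fold Toda brackets and an unstable Hopf invariant. We avoid all of these. The question is whether a stable map $\Sigma\CP^8\to S^0$ can fail to extend over $\Sigma\CP^9$. Composing the circle transfer with power maps gives three maps which do extend. A count shows that at the prime $2$ they generate all maps on $\Sigma\CP^6$. This leaves two cells, whose contribution lies in $\pi_{15}^s\cdot\pi_3^s=0$.

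Several of the ingredients are due to others. The passage to stable cohomotopy goes back to Sullivan and Brumfiel (\cite{Bru71}), and is used in \cite{FJ94,Kas15,BK18}. Our proof of (ii) and (iii) is a shortened form of the Steenrod operation argument in \cite{BK18}, with the same homotopy classes. The circle transfer and its relation to Bernoulli numbers are classical (\cite{LS74,Mil82}). The closest precedent we know for the argument in dimension $18$ is the $\beta$-family method of \cite{HKX26}. There, classes on the Adams--Novikov $1$-line are constructed over $\CP^\infty$ from the logarithm of a formal group law, so that they cannot support algebraic differentials hitting the top cell. We apply the same principle to actual maps.

\medskip
\noindent{\bf Organisation of the paper:} Section 2 translates the problem into stable cohomotopy. Section 3 carries out the computations and proves the main theorem. Section 4 draws a geometric consequence in dimension $18$.

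\medskip
\noindent{\bf Notation:} Manifolds are closed, smooth and oriented, and diffeomorphisms preserve orientation. We write $\{X,Y\}$ for stable homotopy classes, $x$ for the generator of $H^2(\CP^m)$, $q:\CP^m\to S^{2m}$ for the collapse map, and $\varphi:S^{2m-1}\to\CP^{m-1}$ for the attaching map of the top cell. Numbered statements of \cite{BK18} refer to the arXiv version of October 2015.

\section{Inertia groups and stable cohomotopy}

\begin{defn}
The inertia group of an $n$-manifold $M$ is
$$I(M)=\{\Sigma\in\Theta_n : M\#\Sigma \text{ is diffeomorphic to } M\}.$$
We also put $K_m=\Ker\big(q^*:\pi_{2m}^s\to\{\CP^m,S^0\}\big)$.
\end{defn}

The Puppe sequence of $\varphi$ gives
\begin{equation}\label{puppe}
K_m=\big\{f\circ\Sigma\varphi \;:\; f\in\{\Sigma\CP^{m-1},S^0\}\big\}.
\end{equation}

We recall some standard facts (\cite{KM63,KS77,MM79}). Let $m\geq3$. Concordance classes of smoothings of $\CP^m$ correspond to $[\CP^m,Top/O]$, and $\Theta_{2m}=\pi_{2m}(Top/O)$. The smoothing given by the standard homeomorphism $h:\CP^m\#\Sigma\to\CP^m$ corresponds to $q^*\Sigma$. Its image in $[\CP^m,G/O]$ is the normal invariant of $h$. The map $Top/O\to G/O$ embeds $\Theta_{2m}$ in $\pi_{2m}^s/\operatorname{im}J\subseteq\pi_{2m}(G/O)$, as the kernel of the Kervaire invariant.

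In even dimensions $\operatorname{im}J$ has order at most $2$. In dimensions $8k+2\geq10$ it is zero, and so is the Kervaire invariant (\cite{BP66}). Hence
\begin{equation}\label{theta}
\Theta_{8k+2}\cong\pi_{8k+2}^s\quad(k\geq1),\qquad
(\Theta_{2m})_{(p)}\cong(\pi_{2m}^s)_{(p)}\quad(p\text{ odd}).
\end{equation}

The following comparison is known (see \cite{Kas15,BK18}). We include its proof.

\begin{prop}\label{reduce}
Let $m\geq3$, and suppose that $\Sigma\in\Theta_{2m}$ and $y\in\pi_{2m}^s$ have the same image in $\pi_{2m}(G/O)$. If $y\in K_m$, then $\Sigma\in I(\CP^m)$. The converse holds if $m$ is odd.
\end{prop}

\begin{proof}
As $SG\simeq Q_0S^0$, we may identify the pointed sets $[\CP^m,SG]$ and $\{\CP^m,S^0\}$. Both maps in
$$[\CP^m,Top/O]\longrightarrow[\CP^m,G/O]\longleftarrow[\CP^m,SG]$$
have trivial kernel. For the first, $[\CP^m,\Omega(G/Top)]=0$, since $\CP^m$ has only even cells and the odd homotopy groups of $G/Top$ vanish. For the second, $[\CP^m,SO]=\widetilde{KO}{}^{-1}(\CP^m)=0$ by \cite{Fuj67}. The classes $q^*\Sigma$ and $q^*y$ both map to the normal invariant of $h$.

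If $q^*y=0$, it follows that $q^*\Sigma=0$. So $\CP^m\#\Sigma$ is concordant, and hence diffeomorphic, to $\CP^m$.

Conversely, let $m$ be odd and let $g:\CP^m\to\CP^m\#\Sigma$ be a diffeomorphism. Then $hg$ has degree $1$, so it fixes $x$ and is homotopic to the identity. Thus $h$ is homotopic to a diffeomorphism. Its normal invariant is therefore trivial, and $q^*y=0$.
\end{proof}

\section{The stable computations}

All maps in this section are stable. We use the following facts from \cite{Tod62} and \cite[Appendix 3]{Rav86}, with $\nu$ and $\bar\kappa$ taken $2$-primary:
$$
\begin{array}{c|cccccccccc}
n&3&4&5&7&8&9&11&12&13&18\\ \hline
|\pi_n^s|&24&1&1&240&4&8&504&1&3&16
\end{array}
$$
Multiplication by $\eta$ is nonzero on $\pi_7^s$ and injective on $\pi_8^s$. The group $\pi_{15}^s$ is generated by $\operatorname{im}J$ and $\eta\kappa$. The class $\nu^2\bar\kappa\in\pi_{26}^s$, detected by $h_2^2g$, has order $2$.

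We begin with the attaching map of the top cell modulo a lower skeleton.

\begin{lemma}\label{attach}
In each case below, let $\bar\varphi:S^{2m-1}\to Q$ be the map induced by $\varphi$, and let $i$ be the inclusion of the bottom cell of $Q$.
\begin{itemize}
\item[(a)] Let $m\equiv1\pmod4$, $m\geq5$, and $Q=\CP^{m-1}/\CP^{m-3}$. Then $Q\simeq S^{2m-4}\cup_\eta e^{2m-2}$, and $\bar\varphi=i\circ a$ for some $a\in\pi_3^s$ whose $2$-primary part is an odd multiple of $\nu$.
\item[(b)] Localize at an odd prime $p\leq m$ with $p\nmid m+1$, and let $Q=\CP^{m-1}/\CP^{m-p}$. Then $Q$ is a wedge of spheres, and $\bar\varphi=i\circ a$ for a unit multiple $a$ of $\alpha_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The description of $Q$ follows from $Sq^2x^{m-2}=x^{m-1}$. Since $Sq^2x^{m-1}=0$, the projection of $\bar\varphi$ to $S^{2m-2}$ is null, so $\bar\varphi=i\circ a$ for some $a$. The cone of $a$ maps to $\CP^m/\CP^{m-3}$ with degree one on the top and bottom cells. Hence $Sq^4x^{m-2}=\binom{m-2}{2}x^m=x^m$ shows that $Sq^4$ detects $a$.

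(b) The $p$-local stems vanish in degrees strictly between $0$ and $2p-3$. The cells of $Q$ span only $2p-4$ dimensions, so $Q$ splits. For the same reason, only the component $a\in(\pi_{2p-3}^s)_{(p)}=\Z/p\{\alpha_1\}$ of $\bar\varphi$ on the bottom cell can be nonzero. It is nonzero because $P^1x^{m-p+1}=(m+1)x^m\neq0$.
\end{proof}

\subsection{The case of dimension 18}

Let $X$ be a finite connected complex with only even cells, and let $f:\Sigma X\to S^0$. The cone of $f$ has only even cells, so the generator of the $K$-theory of its bottom cell extends to a class $u$ on the cone. The positive-degree part of $\ch u$ lies in $\tilde H^*(\Sigma^2X;\Q)\cong\tilde H^*(X;\Q)$. It defines the complex $e$-invariant
$$e(f)\in\tilde H^*(X;\Q)/\ch\tilde K(X),$$
which is additive in $f$ and natural in $X$ (\cite{Ada66}). For $X=\CP^k$ it takes values in
$$E_k=\big(x\Q[x]/(x^{k+1})\big)\Big/\sum_{j\geq1}\Z\cdot(e^x-1)^j .$$

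\begin{lemma}\label{transfer}
For each $k\geq1$ there is a map $\tau_k:\Sigma\CP^9\to S^0$ with $e(\tau_k)=b(kx)$, where
$$b(x)=\frac1{e^x-1}-\frac1x+\frac12=\frac{x}{12}-\frac{x^3}{720}+\frac{x^5}{30240}-\cdots .$$
\end{lemma}

\begin{proof}
Let $L$ be the hyperplane bundle on $\CP^{10}$. Let $T$ be the Thom spectrum of $-L$, with Thom class $U\in H^{-2}(T)$. The complement of a point in $\CP^{10}$ is the total space of $L$ over $\CP^9$. So collapsing the bottom cell of $T$ gives the Thom spectrum of $L-L$ over $\CP^9$, and we have a cofibre sequence
$$S^{-2}\to T\to\CP^9_+\to S^{-1},$$
in which $x^j\in H^*(\CP^9)$ pulls back to $x^{j+1}U$. The suspension of the last map is the circle transfer $\Sigma\CP^9_+\to S^0$, and its cone is $\Sigma^2T$. The $K$-theory Thom class of $-L$ has Chern character
$$\frac{x}{e^x-1}\,U=U+\Big(\frac1{e^x-1}-\frac1x\Big)\,xU .$$
Restricting the transfer to the stable summand $\Sigma\CP^9$ discards the constant term $-\frac12$ of the bracket. With a suitable choice of sign, this gives $\tau_1$.

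The map $\psi_k[z_0:\dots:z_9]=[z_0^k:\dots:z_9^k]$ multiplies $x$ by $k$. Put $\tau_k=\tau_1\circ\Sigma\psi_k$.
\end{proof}

\begin{prop}\label{extend}
For every $f:\Sigma\CP^6\to S^0$, the map $3f$ extends over $\Sigma\CP^9$.
\end{prop}

\begin{proof}
Let $A=\{\Sigma\CP^6,S^0\}$, and let $B\subseteq A$ be generated by the restrictions of $\tau_1,\tau_2,\tau_3$. Put $N=24\cdot240\cdot504$. We show that $|A|$ divides $3N$ and that $N$ divides $|B|$. Then $[A:B]$ divides $3$, which proves the proposition.

\emph{The order of $A$.} Filter $\CP^6$ by $\CP^2$ and $\CP^4$. For $j=1,3,5$ we have $Sq^2x^j=x^{j+1}$, so the successive quotients are $Q_j=S^{2j}\cup_\eta e^{2j+2}$. There are exact sequences
$$0\to\pi_{2j+3}^s/\eta\,\pi_{2j+2}^s\to\{\Sigma Q_j,S^0\}\to\Ker\big(\eta:\pi_{2j+1}^s\to\pi_{2j+2}^s\big)\to0 .$$
By the table, the middle groups have orders $1\cdot24$, $2\cdot120$ and $3\cdot504$. The order of $A$ divides their product $3N$.

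\emph{The order of $B$.} Consider
$$g_1=\tau_1,\qquad g_3=\tau_2-2\tau_1,\qquad g_5=\tau_3-4\tau_2+5\tau_1 .$$
Lemma \ref{transfer} gives
$$e(g_1)=\frac{x}{12}+O(x^3),\qquad e(g_3)=-\frac{x^3}{120}+O(x^5),\qquad e(g_5)=\frac{x^5}{252}+O(x^7).$$
For odd $j$ and an integer $d\geq1$, the class of $x^j/d$ in $E_{j+1}$ has order $2d$. Indeed,
$$(e^x-1)^j=x^j+\tfrac j2\,x^{j+1}+\cdots,$$
so $cx^j$ vanishes in $E_{j+1}$ exactly when $c$ is an even integer.

Now look at the chain $B\supseteq\langle g_3,g_5\rangle\supseteq\langle g_5\rangle\supseteq0$ of subgroups of $A$. In $E_2$, the element $e(g_1)$ has order $24$, while $e(g_3)$ and $e(g_5)$ vanish. In $E_4$, the element $e(g_3)$ has order $240$, while $e(g_5)$ vanishes. In $E_6$, the element $e(g_5)$ has order $504$. So the three indices in the chain are multiples of $24$, $240$ and $504$, and $N$ divides $|B|$.
\end{proof}

\begin{theorem}\label{dim18}
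$K_9=0$.
\end{theorem}

\begin{proof}
First note that $\pi_{15}^s\cdot\pi_3^s=0$. The class $\eta\kappa$ annihilates $\pi_3^s$ because $\pi_4^s=0$. For $\xi\in\pi_{15}(SO)$ and $a\in\pi_{18}(S^{15})=\pi_3^s$, we have $J(\xi)\circ a=J(\xi\circ a)=0$ because $\pi_{18}(SO)=0$.

Let $f:\Sigma\CP^8\to S^0$. By Proposition \ref{extend} there is a map $g:\Sigma\CP^9\to S^0$ which agrees with $3f$ on $\Sigma\CP^6$. Hence $3f-g|_{\Sigma\CP^8}$ factors through a map $f':\Sigma(\CP^8/\CP^6)\to S^0$. Since $\varphi$ is null in $\CP^9$, we have $g\circ\Sigma\varphi=0$. Lemma \ref{attach}(a) now gives
$$3f\circ\Sigma\varphi=f'\circ\Sigma\bar\varphi=(f'\circ\Sigma i)\circ a\in\pi_{15}^s\cdot\pi_3^s=0 .$$
As $\pi_{18}^s$ has order $16$, it follows that $f\circ\Sigma\varphi=0$. The theorem follows from \eqref{puppe}.
\end{proof}

\begin{remark}
The statement of \cite{BK18} which fails is Theorem 3.3. Its proof claims that the class $2\sigma$ on the $6$-cell of $\CP^9$ kills $4h_2h_4$ on the top cell. This value is obtained by adding two Toda brackets, each evaluated as the element $2h_2h_4$ of order $4$. With opposite signs the sum would be zero.

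One can see directly that this class kills nothing. The map $g_3$ is null on $\Sigma\CP^1$ because $\psi_2$ has degree $2$ there, and then on $\Sigma\CP^2$ because $\pi_5^s=0$. So it comes from a map on $\Sigma(\CP^9/\CP^2)$. By its $e$-invariant, the restriction of that map generates the group $\{\Sigma Q_3,S^0\}$ of order $240$. On the $6$-cell it therefore generates $\Ker\eta=2\pi_7^s$. Thus $2\sigma$ extends over all of $\Sigma(\CP^9/\CP^2)$.
\end{remark}

\subsection{The case of higher dimensions}

\begin{theorem}\label{high}
{\rm (a)} If $m\equiv1\pmod4$, $m\geq5$, and $y\in\pi_{2m-3}^s$ satisfies $\eta y=0$, then $\nu y\in K_m$.

{\rm (b)} If $p\leq m$ is an odd prime with $p\nmid m+1$, then $\alpha_1y\in K_m$ for every $y\in\pi_{2m-2p+3}^s$.
\end{theorem}

\begin{proof}
Localize at $2$ in case (a) and at $p$ in case (b), and let $Q$ be as in Lemma \ref{attach}. Regard $y$ as a map on the bottom cell of $\Sigma Q$. It extends to $f:\Sigma Q\to S^0$, in case (a) because $\eta y=0$ and in case (b) because $Q$ splits. Then $f\circ\Sigma\bar\varphi=y\circ a$ is a unit multiple of $\nu y$, respectively $\alpha_1y$. It lies in $K_m$ by \eqref{puppe}.
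\end{proof}

For the odd primary statement we need the same external input as \cite{BK18}, namely the following theorem of Lee (\cite{Lee96}), in the form quoted there: \emph{if $p\geq7$, $2\leq t\leq p-1$ and $0\leq r\leq p-2$, then $\alpha_1\beta_1^r\gamma_t\in\pi_{n(t,p,r)}^s$ is nonzero.} This class has order $p$, since $\alpha_1$ does.

We can now prove the corrected main theorem.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(i)] $I(\CP^9)=0$.
\item[(ii)] $I(\CP^{13})\supseteq\Z/2$.
\item[(iii)] If $p\geq7$ is prime, $2\leq t\leq p-1$, $0\leq r\leq p-2$ and $p\nmid t+r$, then $I(\CP^{n(t,p,r)/2})\supseteq\Z/p$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{theta} and Proposition \ref{reduce}, it is enough to prove the same statements for $K_m$.

(i) This is Theorem \ref{dim18}.

(ii) Since $\eta\nu=0$, Theorem \ref{high}(a) applies to $y=\nu\bar\kappa\in\pi_{23}^s$. So $K_{13}$ contains the element $\nu^2\bar\kappa$ of order $2$.

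(iii) For $m=n(t,p,r)/2$ we have $m\geq p$ and $m+1\equiv-(t+r)\not\equiv0\pmod p$. By Theorem \ref{high}(b), $K_m$ contains the element $\alpha_1\beta_1^r\gamma_t$ of order $p$.
\end{proof}

\section{Smooth structures and scalar curvature}

The geometric applications in \cite[Section 4]{BK18} only require certain spheres to lie outside $I(\CP^9)$, so the correction does not affect them. It also gives a precise count.

\begin{cor}
The sixteen oriented manifolds $\CP^9\#\Sigma$, $\Sigma\in\Theta_{18}$, are pairwise non-diffeomorphic. Exactly eight of them admit a metric of positive scalar curvature.
\end{cor}

\begin{proof}
If $\CP^9\#\Sigma$ and $\CP^9\#\Sigma'$ are diffeomorphic, then $\Sigma-\Sigma'\in I(\CP^9)=0$. A simply connected spin manifold of dimension at least $5$ admits positive scalar curvature exactly when its $\alpha$-invariant vanishes (\cite{Hit74,Sto92}). The Fubini--Study metric shows that $\alpha(\CP^9)=0$, so $\alpha(\CP^9\#\Sigma)=\alpha(\Sigma)$. Finally, $\alpha:\Theta_{18}\to\Z/2$ is a surjective homomorphism (\cite{Ada66,Hit74}).
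\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada66} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{BB26} S. Basu and A. Biswas, \emph{Exotic structures on hyperbolic manifolds via the EO-theory of projective spaces}, arXiv:2610.10070.

\bibitem{BK18} S. Basu and R. Kasilingam, \emph{Inertia groups of high-dimensional complex projective spaces}, Algebr. Geom. Topol. 18 (2018), 387--408; arXiv:1510.02636.

\bibitem{BP66} E. H. Brown and F. P. Peterson, \emph{The Kervaire invariant of $(8k+2)$-manifolds}, Amer. J. Math. 88 (1966), 815--826.

\bibitem{Bru71} G. Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. 46 (1971), 381--407.

\bibitem{FJ94} F. T. Farrell and L. E. Jones, \emph{Complex hyperbolic manifolds and exotic smooth structures}, Invent. Math. 117 (1994), 57--74.

\bibitem{Fuj67} M. Fujii, \emph{$K_O$-groups of projective spaces}, Osaka J. Math. 4 (1967), 141--149.

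\bibitem{Hit74} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{HKX26} Y. Hou, H. J. Kong and Z. Xu, \emph{Exotic smooth structures on complex projective spaces}, arXiv:2611.08406.

\bibitem{Kas15} R. Kasilingam, \emph{Farrell--Jones spheres and inertia groups of complex projective spaces}, Forum Math. 27 (2015); arXiv:1510.03029.

\bibitem{Kaw68} K. Kawakubo, \emph{Inertia groups of low dimensional complex projective spaces and some free differentiable actions on spheres I}, Proc. Japan Acad. 44 (1968), 873--875.

\bibitem{KM63} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{KS77} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem{Lee96} C.-N. Lee, \emph{Detection of some elements in the stable homotopy groups of spheres}, Math. Z. 222 (1996), 231--245.

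\bibitem{LS74} P. L\"offler and L. Smith, \emph{Line bundles over framed manifolds}, Math. Z. 138 (1974), 35--52.

\bibitem{MM79} I. Madsen and R. J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton, 1979.

\bibitem{Mil82} H. Miller, \emph{Universal Bernoulli numbers and the $S^1$-transfer}, in: Current trends in algebraic topology, Part 2, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 437--449.

\bibitem{Mil56} J. Milnor, \emph{On manifolds homeomorphic to the $7$-sphere}, Ann. of Math. 64 (1956), 399--405.

\bibitem{Rav86} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{Sto92} S. Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. 136 (1992), 511--540.

\bibitem{Tod62} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton, 1962.

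\end{thebibliography}

\end{document}
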